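\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wP}{\mathbf{P}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{\bf Surfaces of high degree with many triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct surfaces in $\PP^3$ of arbitrarily high degree $d$ whose only
singularities are $\frac5{72}d^3-O(d^2)$ ordinary triple points.
Asymptotically this is $15/16$ of the upper bound of Endra\ss, Persson and
Stevens. From degree $124$ on, the resolutions of these surfaces have
positive index.
\end{abstract}

\section*{Introduction}

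A point of a complex surface in $\PP^3$ is an ordinary triple point if its
tangent cone is the cone over a smooth plane cubic. Let $\mu_3(d)$ be the
largest number of such points on a surface of degree $d$ without other
singularities. Endra\ss, Persson and Stevens \cite{EPS} proved that
$\mu_3(6)=10$ and $16\le\mu_3(7)\le17$, and Stevens \cite{stevens} completed
their classification of the sextics. From the log canonical version of
Miyaoka's inequality they obtained
\begin{equation}\label{eq:upper}
   \mu_3(d)\le\frac2{27}\,d(d-1)^2\qquad(d\ge7),
\end{equation}
see \cite[Section 3]{EPS}. The question studied here is how close one can
come to this bound.

The inverse image of a surface under a general map $\PP^3\to\PP^3$ given by
forms of degree $m$ shows that $\mu_3(md)\ge m^3\mu_3(d)$. It is therefore
natural to compare surfaces with $\nu$ triple points by their density
$\nu/d^3$. The sextics and septics of \cite{EPS} have density less than
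$0.047$. The largest value that I know in the literature is
$39/729\approx0.0535$, reached by Stagnaro's nonic with $39$ triple points
\cite{stagnaro}. The bound \eqref{eq:upper} allows $2/27\approx0.0741$.

A routine adaptation of the method of Chmutov \cite{chmutov} and Labs
\cite{labs} gives asymptotic density $1/18\approx0.0556$, three quarters of
the bound. Our main result (theorem \ref{theorem:main}) is that
\begin{equation*}
   \mu_3(d)\ \ge\ \frac{d^2(d-4)}{16}+\frac{(d-4)^3}{144}
\end{equation*}
whenever $d=4(j^2+jk+k^2)$, with integers $j$ and $k$, is not divisible by
$3$. The leading coefficient is $5/72\approx0.0694$. So the leading
coefficient of \eqref{eq:upper} is correct up to a factor $15/16$. The number
of triple points is large enough to change the sign of the index of the
resolved surface (corollary \ref{corollary:index}).

The construction combines two known ideas. The first goes back to B.~Segre
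and was used for triple points by Stagnaro: a smooth point of a surface, in
special position with respect to the branch locus of a covering, gives rise
to singular points upstairs. The second is to use coverings induced by
multiplication on a torus, as with the folding polynomials in Chmutov's nodal
surfaces and in Hirzebruch's examples \cite{hirzebruch}. Our torus is an
abelian threefold. By a theorem of Couwenberg, Heckman and Looijenga
\cite{CHL} it covers the weighted projective space $\PP(1,2,2,3)$, with
branching of order three along the discriminant of the root system $D_4$. The
new ingredient is a surface $Y$ of degree four in this space, with two points
in special position. They count for $1/3$ and $1/27$ of a triple point. As
$Y^3=16/3$, one expects the density $(\frac13+\frac1{27})\cdot\frac3{16}
=\frac5{72}$.

I have not been able to decide whether $2/27$ is the true asymptotic
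constant. The upper bounds of \cite{EPS} are not lowered here, and in
particular $\mu_3(7)$ remains undetermined. The main construction works only
in degrees divisible by four.

Section \ref{section:separated} gives the elementary bound, which holds in
every degree. The surface $Y$ is described in section \ref{section:octic} and
the coverings in section \ref{section:endo}. Section \ref{section:main} puts
the two together, and the last section computes the Chern numbers.

\section{Separated variables}\label{section:separated}

A polynomial of degree $d$ in one variable exists with any prescribed critical
values and any prescribed partitions of $d$ as multiplicities over them,
provided that the total ramification is $d-1$ \cite{thom}. Polynomials with
many degenerate critical points were used by Labs \cite{labs} to produce
singularities of type $A_j$. They also produce triple points.

\begin{proposition}\label{proposition:easy}
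   Let $d\ge3$, $r=\lfloor d/3\rfloor$ and $s=\lfloor(d-1)/2\rfloor-r$. Then
   \begin{equation*}
      \mu_3(d)\ge r^3+2rs^2=\tfrac1{18}d^3+O(d^2).
   \end{equation*}
\end{proposition}

\begin{proof}
We have $0\le s\le r$. Choose polynomials $P_1$, $P_2$, $P_3$ of degree $d$,
each with $r$ points of ramification index three over $0$ and $s$ such points
over $1$. For odd $d$ there are no other critical points. For even $d$ each
$P_i$ has one more, and we take the three corresponding critical values to be
general. The surface
\begin{equation*}
   P_1(x)+P_2(y)=P_3(z)
\end{equation*}
meets the plane at infinity in a smooth curve. Its singular points are the
triples of critical points with values $(0,0,0)$, $(1,0,1)$ or $(0,1,1)$. At
each of them the equation is a sum of three cubes of local coordinates.
\end{proof}

\section{An invariant octic}\label{section:octic}

Let $W$ be the Weyl group of type $D_4$. It acts on $V=\CC^4$ by permuting the
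coordinates and changing an even number of signs, and it is transitive on its
twelve mirrors $x_i=\pm x_j$. Let $e_i$ be the $i$-th elementary symmetric
function of $x_1^2,\dots,x_4^2$, and let $y=x_1x_2x_3x_4$. The quotient map is
\begin{equation*}
   q=(e_1,e_2,y,e_3)\colon V\longrightarrow T=V/W=\CC^4 .
\end{equation*}
We give the coordinates on $T$ the weights $1$, $2$, $2$, $3$, so that
\begin{equation*}
   \wP=\PP(V)/W=(T\setminus\{0\})/\CC^*=\PP(1,2,2,3).
\end{equation*}
The singular locus of $\wP$ consists of the line $e_1=e_3=0$ and the point
$e_1=e_2=y=0$. Over the smooth locus $\wP^0$ the map $T\setminus\{0\}\to\wP$
is a $\CC^*$-bundle. The images of the mirrors in $T$ and $\wP$ are
irreducible hypersurfaces $\Delta$ and $B$.

Consider the form of weight four
\begin{equation*}
   F=(e_1^2-4e_2)(e_1^2+12e_2)+288\,e_1e_3+1728\,y^2 .
\end{equation*}
It defines a surface $Y\subset\wP$ and a $W$-invariant octic form
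$f=F\circ q$. (Invariants of reflection groups are a familiar source of very
singular surfaces; see \cite{bonnafe} for octics with many points of type
$D_4$.) The derivatives of $F$ with respect to $e_3$, $y$, $e_2$, $e_1$ are
\begin{equation*}
   288e_1,\qquad 3456y,\qquad 8e_1^2-96e_2,\qquad 4e_1^3+16e_1e_2+288e_3,
\end{equation*}
so $dF$ vanishes only at the origin of $T$.

We parametrise the mirror $x_1=x_2$ by $x=(z_1,z_1,z_2+z_3,z_2-z_3)$ and put
\begin{equation*}
   Z_i=z_i^2,\qquad U=2(Z_2+Z_3),\qquad R=Z_2-Z_3,\qquad S=U+8Z_1 .
\end{equation*}
Then $U=x_3^2+x_4^2$ and $R=x_3x_4$, so on the mirror
\begin{equation*}
   e_1=2Z_1+U,\quad e_2=Z_1^2+2Z_1U+R^2,\quad y=Z_1R,\quad
   e_3=Z_1^2U+2Z_1R^2 .
\end{equation*}
Substitution shows that $f$ restricts to the quartic form in $Z_1,Z_2,Z_3$
\begin{align*}
   g&=U(U+8Z_1)^3+8R^2(U+8Z_1)(U+44Z_1)-48R^4\\
    &=U\,S(S^2-36R^2)+4R^2(11S^2-12R^2).
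\end{align*}
The binary forms $S(S^2-36R^2)$ and $R^2(11S^2-12R^2)$ are coprime, and the
first has three distinct factors. Hence the plane quartic $g=0$ has exactly
one singular point, an ordinary triple point at $R=S=0$. This is the point
$(Z_1:Z_2:Z_3)=(1:-2:-2)$. On the coordinate lines we find
\begin{equation}\label{eq:lines}
\begin{aligned}
   g|_{Z_1=0}&=(S^2-4R^2)(S^2+12R^2),\\
   g|_{Z_2=0}&=-2R(S+2R)(S^2-24RS+12R^2),\\
   g|_{Z_3=0}&=2R(S-2R)(S^2+24RS+12R^2).
\end{aligned}
\end{equation}
Each of these forms has four distinct zeros.

Put $a=(1,1,\sqrt{-8},0)$ and $b=(1,1,0,0)$.

\begin{lemma}\label{lemma:critical}
   Every critical point $x\ne0$ of $f$ is $W$-equivalent to a multiple of $a$
   or of $b$.
\end{lemma}

\begin{proof}
Away from the mirrors $q$ is a local isomorphism and $dF\ne0$. So we may assume
that $x_1=x_2$. Then $x$ is a critical point of $g(z_1^2,z_2^2,z_3^2)$, that
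is, $z_i\,\partial g/\partial Z_i=0$ for all $i$. If no $z_i$ vanishes, we are
at the singular point of the quartic, and $x$ is a multiple of
$(1,1,\pm\sqrt{-8},0)$ or $(1,1,0,\pm\sqrt{-8})$. If exactly one $z_i$
vanishes, one of the forms \eqref{eq:lines} has a multiple zero, which is not
the case. If two vanish, $x$ is a multiple of $(1,1,0,0)$ or $(0,0,1,\pm1)$.
\end{proof}

The point $a$ lies on one mirror and $b$ lies on three. Accordingly we call
their images in $\wP$ by the names $p_1$ and $p_3$.

\begin{lemma}\label{lemma:local}
   For $k=1,3$ the point $p_k$ lies in $\wP^0$. There are local coordinates
   $s_1,s_2,s_3$ centred at $p_k$ in which $B=\{s_1\cdots s_k=0\}$ and $Y$ has
   the following equation.
   \begin{itemize}
      \item[\rm 1)] For $k=1$ it is $us_1+h(s_2,s_3)=0$, where $u$ is a unit
         and the plane curve $h=0$ has an ordinary triple point.
      \item[\rm 2)] For $k=3$ it is
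         $c_1s_1+c_2s_2+c_3s_3+(\text{terms of higher order})=0$, with
         $c_1c_2c_3\ne0$.
   \end{itemize}
\end{lemma}

\begin{proof}
As $e_1(a)=-6$ and $e_1(b)=2$, both points lie in the chart $e_1\ne0$ of $\wP$.
This chart is the affine space $\{e_1=1\}\subset T$. We rescale $a$ and $b$ so
that $e_1=1$. The stabiliser in $W$ of a point of $V$ is generated by the
reflections in the mirrors through it.

Near $q(a)$ the hypersurface $\Delta$ is therefore smooth, with equation
$s_1=(x_1-x_2)^2$. Since no $z_i$ vanishes at $a$, the $Z_i$ are local
coordinates on $\Delta$, and there $e_1=2(Z_1+Z_2+Z_3)$. So the germ of
$Y\cap B$ in $B$ is the germ of the quartic $g=0$ at its triple point. The
surface $Y$ is smooth in our chart, because $dF\ne0$ and $F$ is weighted
homogeneous. Hence $\partial F/\partial s_1\ne0$ at $p_1$, which gives 1).

The three mirrors through $b$ are mutually orthogonal. Local coordinates on
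$T$ at $q(b)$ are $x_1+x_2$ and
\begin{equation*}
   s_1=(x_1-x_2)^2,\qquad s_2=(x_3+x_4)^2,\qquad s_3=(x_3-x_4)^2 .
\end{equation*}
As $2e_1=(x_1+x_2)^2+s_1+s_2+s_3$, the $s_i$ are local coordinates on
$\{e_1=1\}$. On the $s_1$-axis we have $x_3=x_4=0$, so
$F=s_1(x_1+x_2)^2(e_1^2+12e_2)$, which has a simple zero at $p_3$. On $s_1=0$
we have $s_2=4Z_2$ and $s_3=4Z_3$. The other two axes are thus the lines
$Z_3=0$ and $Z_2=0$, on which $p_3$ is the point $R=0$. By \eqref{eq:lines} the
zero of $F$ is simple on these axes as well. This gives 2).
\end{proof}

\section{Endomorphisms}\label{section:endo}

We use the following uniformisation of the pair $(\wP,B)$.

\begin{theorem}[Couwenberg, Heckman and Looijenga]\label{theorem:CHL}
   There is a discrete group $\Gamma$ of complex affine isometries of $\CC^3$
   and an isomorphism $\CC^3/\Gamma\cong\wP$ such that the quotient map has
   ramification index three over $B$ and index one over every other prime
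   divisor of $\wP$.
\end{theorem}

This is the parabolic case of \cite[Section 5]{CHL}, for the Dunkl system of
the reflection group $W$ with weight $\kappa=1/3$ on every mirror. The system
is parabolic because $12\kappa/4=1$. The Schwarz condition holds because
$1-\kappa=2/3$; here the numerator is the order of the reflections in $W$ and
the denominator is the ramification index. For quotients of this kind in
general see \cite{rains}.

\begin{lemma}\label{lemma:stabiliser}
   Near a point over $p_k$ the map $\CC^3\to\wP$ is given in suitable
   coordinates by $s_i=w_i^3$ for $i\le k$ and $s_i=w_i$ for $i>k$. The
   stabiliser of the point is the group $(\ZZ/3)^k$ which multiplies
   $w_1,\dots,w_k$ by cube roots of unity.
\end{lemma}

\begin{proof}
Locally the map is a Galois covering of smooth germs, branched along
$s_1\cdots s_k=0$ with index three on each component. The complement of this
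divisor has local fundamental group $\ZZ^k$, generated by the loops around the
components. So the covering described in the lemma factors through the given
one. The resulting map of smooth germs is unramified in codimension one, and
is therefore an isomorphism.
\end{proof}

By Bieberbach's theorem the translations in $\Gamma$ form a lattice $\Lambda$
of finite index. Put $A=\CC^3/\Lambda$ and $G=\Gamma/\Lambda$, and let
$\pi\colon A\to A/G=\wP$ be the quotient map. We place the origin of $\CC^3$ at
a point over $p_3$. By lemma \ref{lemma:stabiliser} the group $\Gamma$ then
contains multiplication by $\omega=e^{2\pi i/3}$, so $\Lambda$ is a free
$\ZZ[\omega]$-module of rank three. If $\gamma\in\Gamma$ has translation part
$t=\gamma(0)$, then $\omega\gamma\omega^{-1}\gamma^{-1}$ is the translation by
$(\omega-1)t$. Hence $(\omega-1)t\in\Lambda$.

From now on $n$ is a number of the form $j^2+jk+k^2$ which is prime to $3$.
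Then $n=|\alpha|^2$ for some $\alpha\in\ZZ[\omega]$, and after a change of sign
$\alpha\equiv1$ modulo $\omega-1$. We get
$\alpha\gamma(z)-\gamma(\alpha z)=(\alpha-1)t\in\Lambda$. So multiplication by
$\alpha$ is an \'etale map $A\to A$ of degree $n^3$ which commutes with $G$. It
induces a finite morphism
\begin{equation*}
   \varphi\colon\wP\to\wP,\qquad \varphi(\pi(z))=\pi(\alpha z),
\end{equation*}
of degree $n^3$. Ramification indices are multiplicative. Hence every prime
divisor along which $\varphi$ ramifies has index three and is mapped onto $B$.

\begin{lemma}\label{lemma:lift}
   The morphism $\varphi$ is induced by a finite map $\Phi\colon T\to T$ whose
   components are forms of weights $n$, $2n$, $2n$, $3n$. Every component of
   the critical locus of $\Phi$ is a divisor which is mapped onto $\Delta$
   with ramification index three.
\end{lemma}

\begin{proof}
The class group of $\wP$ is generated by $\mathcal O(1)$, and the complement of
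$\wP^0\cap\varphi^{-1}(\wP^0)$ has codimension two. On this open set
$\varphi^*\mathcal O(1)\cong\mathcal O(l)$ for some $l$, and $l=n$ because
$\deg\varphi=n^3$. The inverse images of the four coordinates extend to forms
of the stated weights. Suitable powers of the coordinates generate the line
bundle $\mathcal O(6)$ on all of $\wP$. The same powers of our forms therefore
generate $\varphi^*\mathcal O(6)=\mathcal O(6n)$. So $\Phi^{-1}(0)=\{0\}$, and
$\Phi$ is finite.

The critical locus of $\Phi$ is the divisor of its Jacobian determinant. Over
$\wP^0\cap\varphi^{-1}(\wP^0)$ the map $\Phi$ is a map of $\CC^*$-bundles which
is \'etale on the fibres. So it has the same ramification indices as
$\varphi$.
\end{proof}

\begin{lemma}\label{lemma:fibre}
   Let $k=1$ or $3$. The fibre $\varphi^{-1}(p_k)$ lies in $\wP^0$. At each of
   its points $\varphi$ has the form $s_i=w_i^{m_i}$, with $m_i\in\{1,3\}$ for
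   $i\le k$ and $m_i=1$ for $i>k$. The number of points with
   $m_1=\dots=m_k=3$ is
   \begin{equation*}
      n^{3-k}\left(\frac{n-1}3\right)^k .
   \end{equation*}
\end{lemma}

\begin{proof}
Choose $z_0\in A$ over $p_k$, with stabiliser $H=(\ZZ/3)^k$ in $G$. The points
of $\varphi^{-1}(p_k)$ correspond to the $H$-orbits in
$\Sigma=\{z\in A\mid\alpha z=z_0\}$. For $z\in\Sigma$ the stabiliser $G_z$ is
contained in $H$, and the germ of $\varphi$ at $\pi(z)$ is the natural map
$\CC^3/G_z\to\CC^3/H$.

The set $\Sigma$ has $n^3$ elements, so the $3$-group $H$ fixes one of them.
Hence $\Sigma$ is isomorphic as an $H$-set to $\Lambda/\alpha\Lambda$, with the
linear action. Over the principal ideal domain $\ZZ[\omega,\frac13]$ the
module $\Lambda[\frac13]$ has a basis of eigenvectors for $H$. As $3$ is
invertible modulo $\alpha$, we obtain
\begin{equation*}
   \Sigma\cong(\ZZ[\omega]/\alpha)^3 ,
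\end{equation*}
where the $i$-th factor of $H$ multiplies the $i$-th coordinate by powers of
$\omega$. Also $\omega-1$ is invertible modulo $\alpha$. Therefore $G_z$ is the
product of those factors of $H$ for which the corresponding coordinate of $z$
is zero. This shows that $\CC^3/G_z$ is smooth, and with lemma
\ref{lemma:stabiliser} it gives the local form of $\varphi$. We have
$m_1=\dots=m_k=3$ exactly when $G_z$ is trivial. This happens at
$(n-1)^kn^{3-k}$ points of $\Sigma$, which form orbits of length $3^k$.
\end{proof}

\section{Many triple points}\label{section:main}

The form $F_n=F\circ\Phi$ has weight $4n$. Let $Y_n=\varphi^{-1}(Y)$ be the
surface which it defines in $\wP$, and let
$C_n=\{F_n=0\}\subset T\setminus\{0\}$ be its cone.

\begin{proposition}\label{proposition:cone}
   The hypersurface $C_n$ is smooth, except over
   \begin{equation*}
      N=\frac{n^2(n-1)}3+\frac{(n-1)^3}{27}
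   \end{equation*}
   points of $\wP^0$. These are ordinary triple points of $Y_n$.
\end{proposition}

\begin{proof}
First take a point of $\varphi^{-1}(p_k)$, and substitute the local form of
lemma \ref{lemma:fibre} into the equation of lemma \ref{lemma:local}. If
$m_i=1$ for some $i\le k$, the result has a non-zero linear term. Then $Y_n$ is
smooth at the point, and so is $C_n$ over it. Otherwise the initial form is
\begin{equation*}
   u(0)w_1^3+h_3(w_2,w_3)\qquad\text{or}\qquad c_1w_1^3+c_2w_2^3+c_3w_3^3 ,
\end{equation*}
where $h_3$ is a binary cubic with distinct factors. Both forms define smooth
plane cubics. By lemma \ref{lemma:fibre} we obtain $N$ ordinary triple points.

Now let $t\in C_n$ be a point such that $\Phi(t)$ lies over neither $p_1$ nor
$p_3$. Write $\Phi(t)=q(x)$. Then $df_x\ne0$ by lemma \ref{lemma:critical}. The
linear form $df_x$ is invariant under the stabiliser $W_x$, so by averaging we
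find a vector $v$ fixed by $W_x$ with $df_x(v)\ne0$. This vector lies in every
mirror through $x$. Near $q(x)$ the space $T$ coincides with $V/W_x$. Hence the
constant vector field $v$ descends to a holomorphic vector field $\xi$ near
$q(x)$, which is tangent to $\Delta$ and satisfies $(\xi F)(q(x))\ne0$.

We claim that $\xi$ lifts through $\Phi$ to a holomorphic vector field
$\tilde\xi$ near $t$. The lift exists and is unique where $\Phi$ is \'etale. At
a general point of the critical locus, lemma \ref{lemma:lift} shows that $\Phi$
has the form $(w,w_2,w_3,w_4)\mapsto(s=w^3,w_2,w_3,w_4)$ with
$\Delta=\{s=0\}$. There $\xi$ is a combination of $s\,\partial/\partial s$ and
the $\partial/\partial w_i$ with holomorphic coefficients, and
$s\,\partial/\partial s$ lifts to $\frac13w\,\partial/\partial w$. So the lift
is holomorphic outside a set of codimension two, and the claim follows from
Hartogs' theorem. Finally $(\tilde\xi F_n)(t)=(\xi F)(q(x))\ne0$, so $C_n$ is
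smooth at $t$.
\end{proof}

It remains to pass from $\wP$ to ordinary projective space. Fix $m\ge1$, and
let $M$ be the vector space of maps $\Psi\colon\CC^4\to T$ whose components are
forms of degrees $m$, $2m$, $2m$, $3m$. For general $\Psi$ these forms have no
common zero in $\PP^3$, and they define a finite morphism
$\psi\colon\PP^3\to\wP$. A fibre of $\psi$ over the chart $e_1\ne0$ is cut out
by equations of degrees $2m$, $2m$ and $3m$, so $\psi$ has degree $12m^3$.

The evaluation map $M\times(\CC^4\setminus\{0\})\to T$ is a submersion. By
generic smoothness, a general $\Psi$ is therefore transversal to the smooth
locus of $C_n$ and to the $N$ orbits of $\CC^*$ which form its singular locus.
Consider the surface
\begin{equation*}
   X=\{F\circ\Phi\circ\Psi=0\}\subset\PP^3
\end{equation*}
of degree $4mn$. By the first transversality condition, $X$ is smooth outside
the inverse images of the $N$ triple points of $Y_n$. By the second, $\psi$ is
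\'etale over these points, so each of them gives $12m^3$ ordinary triple points
of $X$. This proves our main result.

\begin{theorem}\label{theorem:main}
   Let $n$ be an integer of the form $j^2+jk+k^2$ which is prime to $3$, and
   let $m\ge1$. There is a surface of degree $d=4mn$ in $\PP^3$ whose singular
   locus consists of exactly
   \begin{equation*}
      \nu=m^3\left(4n^2(n-1)+\frac49(n-1)^3\right)
   \end{equation*}
   ordinary triple points. In particular, for $d=4n$,
   \begin{equation*}
      \mu_3(d)\ \ge\ \frac{d^2(d-4)}{16}+\frac{(d-4)^3}{144}
      \ =\ \frac5{72}d^3-\frac13d^2+\frac13d-\frac49 .
   \end{equation*}
\end{theorem}

\begin{corollary}
   We have
   \begin{equation*}
      \frac{15}{16}\cdot\frac2{27}=\frac5{72}\ \le\
      \limsup_{d\to\infty}\frac{\mu_3(d)}{d^3}\ \le\ \frac2{27}.
   \end{equation*}
   For every $\varepsilon>0$ the inequality
   $\mu_3(d)>(\frac5{72}-\varepsilon)d^3$ holds for all multiples $d$ of four
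   outside a set of natural density zero.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:upper}. The surfaces of the theorem satisfy
$\nu/d^3>\frac5{72}-\frac1{12n}$, and every prime $p\equiv1\pmod3$ is an
admissible value of $n$. So the inequality holds as soon as $d/4$ has such a
prime factor $p>1/(12\varepsilon)$. The sum of the reciprocals of these primes
diverges. Hence the integers divisible by none of them have density zero.
\end{proof}

Table \ref{table:bounds} compares the bounds in some degrees $d=4n$.

\begin{table}[ht]
   \centering
   \begin{tabular}{l|rrrrrrr}
      $d$ & 16 & 28 & 52 & 64 & 76 & 100 & 124\\\hline
      proposition \ref{proposition:easy}
          & 165 & 1017 & 7089 & 13461 & 22825 & 52833 & 101721\\
      theorem \ref{theorem:main}
          & 204 & 1272 & 8880 & 16860 & 28584 & 66144 & 127320\\
      upper bound \eqref{eq:upper}
          & 266 & 1512 & 10018 & 18816 & 31666 & 72600 & 138962
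   \end{tabular}
   \caption{Lower and upper bounds for $\mu_3(d)$}
   \label{table:bounds}
\end{table}

\section{Invariants}

Let $X$ be a surface of degree $d\ge7$ whose singularities are $\nu$ ordinary
triple points. By \cite[Sections 2 and 3]{EPS} its minimal resolution
$\tilde X$ is a minimal surface of general type, with
\begin{equation*}
   c_1^2=d(d-4)^2-3\nu,\qquad c_2=d(d^2-4d+6)-9\nu .
\end{equation*}
The index $\frac13(c_1^2-2c_2)$ is therefore positive exactly when
$15\nu>d(d^2-4)$. In high degree this requires a density of about $1/15$,
which is reached neither by the coverings of Stagnaro's nonic nor by the
surfaces of section \ref{section:separated}.

\begin{corollary}\label{corollary:index}
   For $m=1$ and $n\ge31$ the resolutions of the surfaces of theorem
   \ref{theorem:main} have positive index. Their slope $c_1^2/c_2$ tends to
   $19/9$ as $n\to\infty$.
\end{corollary}

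\begin{proof}
For $d=4n$ we find
\begin{equation*}
   c_1^2-2c_2=15\nu-d^3+4d=\frac43\,(2n^3-60n^2+27n-5),
\end{equation*}
which is positive for $n\ge31$. The slope tends to
$(1-\frac{15}{72})/(1-\frac{45}{72})=\frac{19}9$.
\end{proof}

The first of these surfaces has degree $124$. Its resolution has
$c_1^2=1403640$, $c_2=699984$ and index $1224$.

\end{document}
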